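\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\by}{\mathbf y}
\newcommand{\Ent}{\mathbf H}

\begin{document}
\title[Sign patterns in dynamical models]{Optimal growth and shorter omitted patterns in dynamical models for Liouville}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin constructed $d$-Fourier uniform dynamical models for the Liouville function with only $O(k^{(d+1)(d+2)/2})$ sign patterns of length $k$, and others which omit a prescribed pattern of length about $d^2\log d$. We show that the first result is sharp: every $d$-Fourier uniform model has $\gg k^{(d+1)(d+2)/2}$ sign patterns. We show that the second is not: a prescribed pattern, or even an exponentially large set of patterns, can be omitted at length $O(d^2\log d/\log\log d)$.
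\end{abstract}

\maketitle

\section{Introduction}

Matom\"aki and Radziwi{\l}{\l} \cite{MR} established cancellation for the Liouville function in typical short intervals. Several results on its sign patterns, including those of \cite{MRT}, \cite{Tao} and \cite{FH}, were then obtained by combining this cancellation with multiplicativity at small primes. Building on an idea of Tao, Sawin \cite{Sawin} axiomatized the information that such arguments use, and showed by examples that there are limits to what they can prove. He left open whether his examples are extremal. In this paper we answer this question for both of his main theorems. We first recall his definitions.

\begin{definition}\label{model}
Let $\lambda:\mathbb N\to\{\pm1\}$ be completely multiplicative. A \emph{dynamical model for $\lambda$} consists of a probability space $(X,\mu)$ and measurable maps
\[T:X\to X,\quad F:X\to\{\pm1\},\quad M:X\to\hat\Z,\quad I_n:M^{-1}(n\hat\Z)\to X\ \ (n\in\mathbb N).\]
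We require that $T$ preserve $\mu$, that $M$ send $\mu$ to Haar measure, that $I_n$ send the restriction of $\mu$ to $\mu/n$, and that the identities
\begin{gather*}
M\circ T=M+1,\qquad n\,(M\circ I_n)=M,\qquad T\circ I_n=I_n\circ T^n,\\
I_m\circ I_n=I_{mn},\qquad F\circ I_n=\lambda(n)F
\end{gather*}
hold almost everywhere on their domains.
\end{definition}

The last two identities force complete multiplicativity, so nothing is lost by assuming it.

\begin{definition}\label{uniform}
A sign pattern $\epsilon\in\{\pm1\}^k$ \emph{appears} in a model if $(F(Tx),\dots,F(T^kx))=\epsilon$ on a set of positive measure. For $d\geq1$, the model is \emph{$d$-Fourier uniform} if
\[\lim_{H\to\infty}\E_{h\in\{1,\dots,H\}^d}\int\prod_{\delta\in\{0,1\}^d}F(T^{\delta\cdot h}x)\,d\mu(x)=0,\]
and this remains true when congruence conditions are imposed on $h$ and $M(x)$.
\end{definition}

By \cite[Theorem 1.5]{Sawin}, there is a $d$-Fourier uniform model in which only $O(k^{(d+1)(d+2)/2})$ patterns of length $k$ appear. The lower bound discussed in \cite[Section 4]{Sawin} has exponent $\lceil d/2\rceil$. The closest later work is due to McNamara \cite{McN}, who improved the superlinear bound of Frantzikinakis and Host \cite{FH}. Using dynamical models, he showed that the Liouville function has $\gg k^2$ patterns of positive upper logarithmic density, and obtained the exponent $d(d+1)/2-\varepsilon$ under the hypothesis corresponding to $d$-Fourier uniformity. Our first theorem removes the remaining gap.

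\begin{theorem}\label{main1}
Let $d\geq1$. For every $d$-Fourier uniform dynamical model there is a $c>0$ such that, for all $k$, at least $c\,k^{(d+1)(d+2)/2}$ sign patterns of length $k$ appear.
\end{theorem}

Thus, for every $\lambda$ and $d$, the least possible order of growth is exactly $k^{(d+1)(d+2)/2}$. For example, the logarithmic Furstenberg limits of the Liouville function give dynamical models \cite[Remark 1.2]{Sawin}, and these are $1$-Fourier uniform by \cite{Tao}. So McNamara's $k^2$ can be replaced by $k^3$. (The superpolynomial bound of \cite{MRTTZ} counts patterns that occur at least once, and uses arithmetic information that the axioms do not record.)

Sawin's second result, \cite[Theorem 1.6]{Sawin}, gives a $d$-Fourier uniform model omitting any prescribed pattern of length at least $(1+o(1))d^2\log_2d$. This order of magnitude can be lowered.

\begin{theorem}\label{main2}
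For each $0<\eta<1$ there is a constant $C$ with the following property. Let $\lambda:\mathbb N\to\{\pm1\}$ be completely multiplicative, let $d\geq3$, and let
\[k\geq C\,\frac{d^2\log d}{\log\log d}.\]
Then for any set $\mathcal E$ of at most $2^{(1-\eta)k}$ sign patterns of length $k$, there is a $d$-Fourier uniform dynamical model for $\lambda$ in which no member of $\mathcal E$ appears.
\end{theorem}

We do not know whether this length is optimal. We show only that models built from polynomial phases in Sawin's way cannot go below a constant times $d^2/\log d$.

Section 2 contains a new count of the sign patterns of polynomials of degree $d$, and Section 3 deduces Theorem \ref{main2} from it. The count is obtained by regarding a polynomial as a solution of a much longer linear recurrence, whose characteristic polynomial has many cyclotomic factors. Such factors have been studied in the dual problem of finding small integer polynomials with a zero of high order at $1$; see Bombieri and Vaaler \cite{BV}, Amoroso \cite{Am}, and Borwein and Mossinghoff \cite{BM}.

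Section 4, which can be read independently, proves Theorem \ref{main1}. As in \cite{FH}, we use Tao's entropy decrement argument \cite{Tao} to pass to progressions with prime common difference. As in \cite{McN}, Vinogradov's mean value theorem supplies a factor $k^{d(d+1)/2}$. The new step is to find a further $k^{d+1}$ patterns close to each typical pattern, with no regularity assumption on $F$.

\section{Counting polynomial sign patterns}

Let $N_d(k)$ be the number of patterns $((-1)^{\lfloor f(n)\rfloor})_{n=1}^k$, where $f$ ranges over real polynomials of degree at most $d$. The letters $p$ and $q$ always denote primes, and $\Phi_m$ is the $m$th cyclotomic polynomial.

\begin{definition}
Let $P\in\Z[x]$ be monic of degree $D$, with $1\leq D\leq k$. Let $v_n\in\Z^D$ be the coefficient vector of the remainder of $x^{n-1}$ modulo $P$. We write $\Delta(P,k)$ for the largest absolute value of a determinant formed from $D$ of the vectors $v_1,\dots,v_k$.
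\end{definition}

Since $v_1,\dots,v_D$ is the standard basis, $\Delta(P,k)$ is a positive integer.

\begin{lemma}\label{cells}
If $(x-1)^{d+1}$ divides $P$, then $N_d(k)\leq(4k^2)^D\Delta(P,k)$.
\end{lemma}

\begin{proof}
If $\deg f\leq d$, the linear functional on $\R[x]$ sending $x^{n-1}$ to $f(n)$ kills every multiple of $(x-1)^{d+1}$. Hence $f(n)=v_n\cdot y$ for some $y\in\R^D$. We count the patterns arising from all $y$. They depend only on $y$ modulo $2\Z^D$.

Choose vectors $(v_s)_{s\in S}$ attaining the maximum $\Delta=\Delta(P,k)$. By Cramer's rule, $v_n=\sum_{s\in S}c_{ns}v_s$ with $|c_{ns}|\leq1$ for all $n\leq k$. In the coordinates $(v_s\cdot y)_{s\in S}$, the lattice $2\Z^D$ becomes a sublattice of $2\Z^D$ of index $\Delta$. So in these coordinates we need only consider $\Delta$ cubes of side $2$.

On one cube, each $v_n\cdot y$ ranges over an interval of length at most $2D$. The pattern is therefore determined by membership in $H\leq k(2D+1)\leq3k^2$ half-spaces of the form $v_n\cdot y\geq j$. Any $H$ half-spaces divide $\R^D$ into at most $\sum_{i\leq D}\binom Hi\leq(H+1)^D$ pieces.
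\end{proof}

\begin{lemma}\label{vandermonde}
If the roots $\zeta$ of $P$ lie on the unit circle and have multiplicities $r_\zeta$, then
\[2\log\Delta(P,k)\leq2D\log k+\sum_\zeta r_\zeta^2\Big(\log\frac k{r_\zeta}+2\Big)-\sum_{\zeta\neq\zeta'}r_\zeta r_{\zeta'}\log|\zeta-\zeta'|,\]
where the last sum is over ordered pairs.
\end{lemma}

\begin{proof}
Consider the map $\mathbb C[x]/(P)\to\mathbb C^D$ sending $R$ to the numbers $R^{(j)}(\zeta)/j!$ with $0\leq j<r_\zeta$. In the monomial basis it has a confluent Vandermonde matrix, whose determinant has absolute value $\prod_{\zeta\neq\zeta'}|\zeta-\zeta'|^{r_\zeta r_{\zeta'}/2}$. For $n\leq k$, the $(\zeta,j)$ coordinate of the image of $x^{n-1}$ has absolute value
\[\binom{n-1}{j}\leq\frac{k^j}{j!}\leq(k/r_\zeta)^je^{r_\zeta}.\]
So the determinant of any $D$ of these images has absolute value at most $D!\prod_\zeta(k/r_\zeta)^{r_\zeta^2/2}e^{r_\zeta^2}$. Divide by the Vandermonde determinant and use $D!\leq k^D$.
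\end{proof}

The choice $P=(x-1)^{d+1}$ gives a bound of the same strength, for our purposes, as \cite[Theorem 2.13]{Sawin}. Additional roots increase the first sum in Lemma \ref{vandermonde}, but we will see that they can increase the second sum by more.

In the next two lemmas $d$ is sufficiently large. Put $L=\log d$ and $Q=d/L$. Let $\cM$ be the set of squarefree $m\leq Q$ with no prime factor $p\leq e^{\sqrt L}$. By Mertens' estimates,
\begin{equation}\label{rough}
\sum_{m\in\cM}\frac1m\leq\prod_{e^{\sqrt L}<p\leq d}\Big(1+\frac1p\Big)\ll\sqrt L.
\end{equation}
Call a function $g$ on the squarefree integers up to $Q$ \emph{admissible} if it takes values in $[0,1]$, vanishes outside $\cM$, satisfies $g(1)=1$, and makes each $r_m=(d+1)g(m)/m$ an integer. For any real function $g$ on these integers, put
\[\cD(g)=\sum_{m,p}\frac{\log p}{mp}\,\big(g(m)-g(mp)\big)^2.\]
Here and below, a sum over $m,p$ runs over pairs for which $mp$ is squarefree and at most $Q$.

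\begin{lemma}\label{energy}
If $g$ is admissible and $k\geq d^2$, then
\[\log N_d(k)\ll d^2\Big(\cD(g)+\sqrt L\,\log\frac{kL}{d^2}\Big).\]
\end{lemma}

\begin{proof}
Take $P=\prod_m\Phi_m^{r_m}$. It is divisible by $(x-1)^{d+1}$, and its degree satisfies $D\leq(d+1)Q\leq2d^2/L\leq k$. In particular $D\log k\ll d^2(1+\log(k/d^2))$, which is acceptable. By Lemmas \ref{cells} and \ref{vandermonde}, it remains to bound from above the difference of the two sums in Lemma \ref{vandermonde}. Write this difference as $(d+1)^2A$.

For $m\in\cM$ we have $\sum_{p\mid m}\frac{\log p}{p-1}\leq1$, so
\[\log|\operatorname{disc}\Phi_m|=\phi(m)\Big(\log m-\sum_{p\mid m}\frac{\log p}{p-1}\Big)\geq\phi(m)(\log m-1).\]
The resultant of two distinct cyclotomic polynomials is a nonzero integer, and $|\operatorname{Res}(\Phi_m,\Phi_{mp})|=p^{\phi(m)}$. With $w(m)=\phi(m)/m^2$, and with terms where $g(m)=0$ read as zero, these facts give
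\[A\leq\sum_mw(m)g(m)^2\Big(\log\frac{k}{(d+1)g(m)}+3\Big)-2\sum_{m,p}w(m)\frac{\log p}{p}g(m)g(mp).\]
Substitute $2g(m)g(mp)=g(m)^2+g(mp)^2-(g(m)-g(mp))^2$. For $m\in\cM$, Mertens' estimate gives
\[\sum_{p\leq Q/m,\ p\nmid m}\frac{\log p}{p}\geq\log\frac Qm-O(1).\]
Since $w(m)/p\geq w(mp)$, we also have
\[\sum_{m,p}w(m)\frac{\log p}{p}g(mp)^2\geq\sum_mw(m)g(m)^2\log m.\]
The terms involving $\log m$ cancel. Using $w(m)\leq1/m$, we are left with
\[A\leq\cD(g)+\sum_mw(m)g(m)^2\Big(\log\frac{k}{(d+1)Qg(m)}+O(1)\Big).\]
Now use $g^2\log(1/g)\leq1$, $(d+1)Q\geq d^2/L$, and \eqref{rough}.
\end{proof}

The expression $\cD$ is the Dirichlet form of the familiar random walk on divisors with von Mangoldt weights. We make it small by a logarithmic cutoff, as in the proof that a point in the plane has capacity zero.

\begin{lemma}\label{cutoff}
There is an admissible $g$ with $\cD(g)\ll L/\log L$.
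\end{lemma}

\begin{proof}
Put $\tau=\frac12\log L$ and $G(1)=1$. For squarefree $1<m\leq Q$ with least prime factor $q$, put
\[G(m)=\max\Big(0,\ 1-\frac1\tau\log\frac{L}{\log q}\Big).\]
Then $0\leq G\leq1$, and $G$ vanishes outside $\cM$. For $x\geq2$ we have
\begin{equation}\label{primesum}
\sum_{p\leq x}\frac{\log p}{p}\Big(\log\frac{\log x}{\log p}\Big)^2\ll\log x,
\end{equation}
because the primes with $2^{-j-1}<\log p/\log x\leq2^{-j}$ contribute $O((j+1)^22^{-j}\log x)$. Taking $x=d$ shows that the terms of $\cD(G)$ with $m=1$ total $O(L/\tau^2)$.

Let $m>1$ have least prime factor $q$. The difference $G(m)-G(mp)$ is zero unless $p<q$ and $q>e^{\sqrt L}$, and in that case it lies between $0$ and $\tau^{-1}\log(\log q/\log p)$. The sum of $1/m$ over such $m$ is at most
\[\frac1q\prod_{q<p\leq d}\Big(1+\frac1p\Big)\ll\frac{L}{q\log q}.\]
So \eqref{primesum} with $x=q$ gives
\[\cD(G)\ll\frac{L}{\tau^2}\Big(1+\sum_{e^{\sqrt L}<q\leq d}\frac1q\Big)\ll\frac L\tau.\]

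Finally, let $g(m)=\frac m{d+1}\lfloor(d+1)G(m)/m\rfloor$. This function is admissible, and $|g-G|\leq1/L$. Since $\sum_{m,p}\frac{\log p}{mp}\ll L^2$, we get $\cD(g)\leq2\cD(G)+2\cD(g-G)\ll L/\tau$.
\end{proof}

\begin{theorem}\label{count}
For $d\geq3$ and $k\geq d^2$ we have, with an absolute implied constant,
\[\log N_d(k)\ll d^2\Big(\frac{\log d}{\log\log d}+\sqrt{\log d}\,\log\frac k{d^2}\Big).\]
\end{theorem}

\begin{proof}
For large $d$, combine Lemmas \ref{energy} and \ref{cutoff}, noting that $\sqrt L\log L\ll L/\log L$. For bounded $d$, Lemmas \ref{cells} and \ref{vandermonde} with $P=(x-1)^{d+1}$ give $\log N_d(k)\ll\log k$.
\end{proof}

\section{Models that omit sign patterns}

The following construction is that of \cite[Theorem 3.2]{Sawin}, where the underlying idea is credited to Ter\"av\"ainen. We include the proof because we need a statement in terms of $N_d(q)$.

\begin{proposition}\label{twist}
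Let $q$ be prime and suppose $\mathcal E\subseteq\{\pm1\}^q$ satisfies $q^2|\mathcal E|N_d(q)<2^{q-1}$. Then every completely multiplicative $\lambda:\mathbb N\to\{\pm1\}$ has a $d$-Fourier uniform dynamical model in which no member of $\mathcal E$ appears.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the torus of real polynomials of degree at most $d$, modulo those that map $\Z$ into $2\Z$. Give $X=\mathcal P\times\mathbb F_q^\times\times\hat\Z$ its Haar measure. For $n\in\hat\Z$ with nonzero $q$-adic component, let $\omega(n)\in\mathbb F_q^\times$ be the first nonzero $q$-adic digit of $n$. This function is multiplicative and is defined almost everywhere. Given any function $\rho:\mathbb F_q^\times\to\{\pm1\}$, set
\begin{gather*}
T(f,t,n)=(f(x+1),t,n+1),\qquad M(f,t,n)=n,\\
F(f,t,n)=(-1)^{\lfloor f(0)\rfloor}\rho(t\omega(n)),\\
I_a(f,t,n)=\Big(f(ax)+\frac{1-\lambda(a)}2,\ \omega(a)t,\ \frac na\Big).
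\end{gather*}
The identities in Definition \ref{model} follow by substitution. The conditions on measures hold because $f(x)\mapsto f(x+1)$ and $f(x)\mapsto f(ax)$ are surjective endomorphisms of $\mathcal P$.

Since $f$ is independent of $(t,n)$, uniformity with any congruence conditions will follow if
\[\Big|\int_{\mathcal P}\prod_{\delta\in\{0,1\}^d}(-1)^{\lfloor f(\delta\cdot h)\rfloor}\,df\Big|\]
tends to zero on average over $h$. Each $f(\delta\cdot h)$ is uniformly distributed modulo $2$. So, with an arbitrarily small error that is uniform in $h$, we may replace $(-1)^{\lfloor y\rfloor}$ by one of its Fej\'er means. This leaves finitely many integrals of characters $\exp(\pi i\sum_\delta\alpha_\delta f(\delta\cdot h))$ with all $\alpha_\delta$ odd. Such an integral vanishes unless $\sum_\delta\alpha_\delta(\delta\cdot h)^d=0$. The coefficient of $h_1\cdots h_d$ in this polynomial is $d!\,\alpha_{(1,\dots,1)}\neq0$, so its zeros have density zero, as required.

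If $\epsilon\in\mathcal E$ appears, there are a pattern $\sigma$ counted by $N_d(q)$, a $t\in\mathbb F_q^\times$ and an $n\in\mathbb F_q$ such that $\rho(t(n+i))=\epsilon_i\sigma_i$ whenever $1\leq i\leq q$ and $n+i\neq0$. These equations determine $\rho$. Thus at most $q^2|\mathcal E|N_d(q)$ of the $2^{q-1}$ choices of $\rho$ allow a member of $\mathcal E$ to appear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $L=\log d$ and $u=k/d^2\geq CL/\log L$. By Theorem \ref{count} and the bound $(\log u)/u\ll u^{-3/4}$,
\[\frac{\log N_d(k)}k\ll\frac1C+\sqrt L\,u^{-3/4}\ll C^{-3/4}.\]
Take $C$ large in terms of $\eta$. Then $N_d(k)\leq2^{\eta k/4}$ and $2k^2<2^{\eta k/2}$, and there is a prime $q$ with $(1-\eta/4)k\leq q\leq k$. Hence
\[q^2|\mathcal E|N_d(q)\leq k^22^{(1-3\eta/4)k}<2^{q-1}.\]
Apply Proposition \ref{twist} to the initial segments of length $q$ of the members of $\mathcal E$.
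\end{proof}

\begin{remark}\label{limit}
For large $d$, every pattern of length $k\leq1+\sum_{d/2<p\leq d}(p-1)$ appears in each of these models, whatever $q$ and $\rho$ are. This bound has order $d^2/\log d$.

To see this, let $p$ range over the primes in $(d/2,d]$. Sums of $p$-periodic real sequences are exactly the solutions of the recurrence with characteristic polynomial $(x-1)\prod_p\Phi_p$. So any $y\in\{\frac14,\frac34\}^k$ can be written as $y_n=\sum_pa_p(n)$ with $a_p$ of period $p$. Round each $a_p(n)$ to a nearest multiple of $1/p$, preserving periodicity. By interpolation over $\mathbb F_p$, the rounded sequence agrees modulo $1$ with $f_p(n)/p$ for some $f_p\in\Z[x]$ of degree less than $p$. Then $f=2\sum_pf_p/p$ has $f(n)$ within $\sum_p1/p<1/2$ of $2y_n$ modulo $2$. Thus every pattern is attained by $(-1)^{\lfloor f(n)\rfloor}$ on a nonempty open subset of $\mathcal P$. Since $f$ is independent of $(t,n)$, every pattern appears.
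\end{remark}

\section{Positive results}

We now prove Theorem \ref{main1}. Fix a $d$-Fourier uniform model. Constants may depend on it, so we may assume that $k$ is large. For $\epsilon\in\{\pm1\}^k$ let
\[E_p(\epsilon)=\{x:F(T^{pi}x)=\epsilon_i\text{ for }1\leq i\leq k\}.\]
The maps $I_n$ are used only in the following version of the entropy decrement argument.

\begin{lemma}\label{decrement}
If neither $\epsilon$ nor $-\epsilon$ appears, then $\sum_p\mu(E_p(\epsilon))/p<\infty$.
\end{lemma}

\begin{proof}
Write $E_p=E_p(\epsilon)$. For almost every $x$ with $p\mid M(x)$ we have $F(T^{pi}x)=\lambda(p)F(T^iI_px)$. So $E_p\cap M^{-1}(p\hat\Z)$ is a null set.

Let $H_j=(k+1)2^j$, let $\xi_j=(F(T^ix))_{1\leq i\leq H_j}$, and let $R_j$ be the tuple of residues of $M(x)$ modulo the primes up to $2^j$. For $p\leq2^j$, the variable $\xi_j$ determines the set of $0\leq a<p$ with $T^ax\in E_p$. Write the size of this set as $p\theta_p$, so that $\theta_p$ has mean $\mu(E_p)$. Almost surely $M(x)\not\equiv-a\pmod p$ for each such $a$. Writing $\Ent$ for Shannon entropy, we get
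\[\Ent(M\bmod p\mid\xi_j)\leq\int\log\big(p(1-\theta_p)\big)\,d\mu\leq\log p-\mu(E_p).\]
The residues of $M$ modulo distinct primes are independent and uniform. Hence
\begin{align*}
\Ent(\xi_j\mid R_{j-1})-\Ent(\xi_j\mid R_j)&=\Ent(R_j\mid R_{j-1})-\Ent(R_j\mid R_{j-1},\xi_j)\\
&\geq\sum_{2^{j-1}<p\leq2^j}\mu(E_p).
\end{align*}
Since $T$ permutes the level sets of $R_j$, we have $\Ent(\xi_{j+1}\mid R_j)\leq2\Ent(\xi_j\mid R_j)$. So the numbers $a_j=\Ent(\xi_j\mid R_{j-1})/H_j\in[0,\log2]$ satisfy
\[a_j-a_{j+1}\geq\frac1{2(k+1)}\sum_{2^{j-1}<p\leq2^j}\frac{\mu(E_p)}p.\]
Summing over $j\geq1$ proves the lemma.
\end{proof}

The law of $((F(T^nx))_{n\geq0},M(x))$ extends to an invariant measure on $Y=\{\pm1\}^{\Z}\times\hat\Z$. We keep the letters $T,F,M$ for the natural maps on $Y$. On each ergodic component, the limit in Definition \ref{uniform} is the $2^d$th power of the $d$th Host--Kra seminorm of $F$ \cite{HK}. When $d=1$ and $h$ is restricted to multiples of $m$, it is the squared norm of the projection of $F$ to the $T^m$-invariant functions. These limits are nonnegative and have integral zero, so they vanish on almost every component. Likewise, the countably many series in Lemma \ref{decrement} converge on almost every component. Fix an ergodic component $\nu$ with all these properties.

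Let $Z_1,Z_2,\dots$ be the Host--Kra factors of $(Y,\nu,T)$, and let $Z_\infty$ be the factor they generate. The Kronecker factor $Z_1$ is a compact abelian group. Let $U_1$ be its identity component. Departing from the usual convention, we put $Z_0=Z_1/U_1$, the factor generated by the eigenfunctions whose eigenvalues are roots of unity. Then $M$ is $Z_0$-measurable, and our choice of $\nu$ gives
\begin{equation}\label{meanzero}
\E(F\mid Z_{d-1})=0.
\end{equation}
We use the following known results. For bounded measurable $g_1,\dots,g_k$ on $Y$, write $a(n)=\int\prod_{i=1}^kg_i(T^{in}y)\,d\nu(y)$.

\begin{enumerate}
\item[(A)] The limit of $\E_{n\leq N}a(n)$ exists and is unchanged when each $g_i$ is replaced by $\E(g_i\mid Z_\infty)$ \cite{HK}. It equals $\int\prod_ig_i(y_i)\,d\sigma_k$ for a measure $\sigma_k$ on $Y^k$ with all marginals $\nu$.

\item[(B)] For $s\geq2$, the factor $Z_s$ is an extension of $Z_{s-1}$ by a compact connected metrizable abelian group $U_s$. It is an inverse limit of ergodic $s$-step nilsystems $G/\Gamma$, with $G$ generated by its identity component and the translating element. On each of these, $U_s$ acts through the $s$th term $G_s$ of the lower central series. See \cite[Sections 6, 9, 10]{HK} and \cite{HKbook}.

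\item[(C)] On such a nilsystem, the measure in (A) is invariant under $(y_i)\mapsto(g^{\binom ij}y_i)$ for $g\in G_s$ and $0\leq j\leq s$. This is contained in Ziegler's limit formula \cite{Z}; see also \cite[Section 5]{BHK}.

\item[(D)] As $W$ runs through the products of the first few primes,
\[\lim_{N\to\infty}\E_{p\leq N}a(p)=\lim_{W\to\infty}\lim_{N\to\infty}\E_{n\leq N,\,(n,W)=1}a(n),\]
and all these limits exist. See \cite[Proposition 3.6 and Section 4.2]{FHK}, which rests on work of Green, Tao and Ziegler.
\end{enumerate}

Let $\nu_k$ be the measure on $Y^k$ for which $\int\prod_ig_i(y_i)\,d\nu_k=\lim_N\E_{p\leq N}a(p)$. Its marginals are $\nu$. For $\by=(y_1,\dots,y_k)$ write $F(\by)=(F(y_1),\dots,F(y_k))$, and let $\Sigma_k$ be the set of values that $F(\by)$ takes with positive $\nu_k$-measure. We write the groups $U_s$ multiplicatively.

\begin{lemma}\label{joining}
\begin{enumerate}
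\item If $\epsilon\in\Sigma_k$, then $\epsilon$ or $-\epsilon$ appears in the model.
\item The integral $\int\prod_ig_i(y_i)\,d\nu_k$ is unchanged when each $g_i$ is replaced by $\E(g_i\mid Z_\infty)$.
\item For $s\geq1$, the image of $\nu_k$ in $Z_s^k$ is invariant under $(z_i)\mapsto(u^{i^j}z_i)$ for all $u\in U_s$ and $0\leq j\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\epsilon\in\Sigma_k$, then $\nu(E_p(\epsilon))$ has a positive mean value over the primes. By partial summation $\sum_p\nu(E_p(\epsilon))/p$ diverges, which proves (1).

Statements (2) and (3) hold for $\sigma_k$. For (2) this is (A). For (3) with $s\geq2$ it follows from (B) and (C). For $s=1$, the image of $\sigma_k$ is the law of $(zw^i)_i$ with $z,w$ independent and uniform in $Z_1$, and the claim is clear. Now $M(T^{2n}y)-M(T^ny)=n$, so (D) gives
\[\int\prod_ig_i(y_i)\,d\nu_k=\lim_{W\to\infty}\frac W{\phi(W)}\int1_{(M(y_2)-M(y_1),W)=1}\prod_ig_i(y_i)\,d\sigma_k.\]
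The indicator is a finite sum of products of $Z_0$-measurable functions of $y_1$ and $y_2$. Such functions are fixed by every $U_s$, so (2) and (3) pass to $\nu_k$.
\end{proof}

It therefore suffices to show that $|\Sigma_k|\gg k^{(d+1)(d+2)/2}$. The next two lemmas reduce this to the case where $F$ is a function on $Z_d$.

\begin{lemma}\label{noise}
If $F$ is not $Z_\infty$-measurable, then $|\Sigma_k|\geq2^{\beta k}$ for some $\beta>0$.
\end{lemma}

\begin{proof}
Let $g=\E(F\mid Z_\infty)$ and $\beta=\nu(|g|<1)>0$. The number of $i$ with $|g(y_i)|<1$ has mean $\beta k$. So there are a set $J$ of at least $\beta k$ indices and signs $\epsilon_i$ for $i\notin J$ such that, on a set of positive measure, $|g(y_i)|<1$ for $i\in J$ and $g(y_i)=\epsilon_i$ for $i\notin J$. However we choose $\epsilon_i$ for $i\in J$, Lemma \ref{joining}(2) gives
\[\nu_k\big(F(\by)=\epsilon\big)=\int\prod_i\frac{1+\epsilon_ig(y_i)}2\,d\nu_k>0.\qedhere\]
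\end{proof}

\begin{lemma}\label{coarse}
Suppose $s\geq1$ and $\E(F\mid Z_s)\neq\E(F\mid Z_{s-1})$. Then there are $\gamma>0$ and sets $\Omega_k\subseteq Y^k$ with $\nu_k(\Omega_k)\geq\gamma$ such that, uniformly in $\epsilon\in\{\pm1\}^k$,
\[\nu_k\{\by\in\Omega_k:F(\by)\text{ and }\epsilon\text{ differ in at most }\gamma k/4\text{ places}\}\ll k^{-s(s+1)/2}.\]
In particular $|\Sigma_k|\gg k^{s(s+1)/2}$.
\end{lemma}

\begin{proof}
For some nontrivial character $\chi$ of $U_s$, the function
\[\psi(z)=\int_{U_s}\E(F\mid Z_s)(uz)\overline{\chi(u)}\,du\]
is nonzero in $L^2$. We have $|\psi|\leq1$ and $\psi(uz)=\chi(u)\psi(z)$. Regard $\psi$ as a function on $Y$, and put $2\gamma=\|\psi\|_2^2=\int F\psi\,d\nu$. Let $\Omega_k$ be the set where $\operatorname{Re}\sum_iF(y_i)\psi(y_i)\geq\gamma k$. This quantity has mean $2\gamma k$ and is at most $k$, so $\nu_k(\Omega_k)\geq\gamma$. On the set in the statement, $|\sum_i\epsilon_i\psi(y_i)|\geq\gamma k/2$.

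As $U_s$ is connected, $\chi$ sends its Haar measure to Haar measure on the circle. Writing $e(x)=\exp(2\pi\sqrt{-1}\,x)$, we get from Lemma \ref{joining}(3) that
\[\int\Big|\sum_i\epsilon_i\psi(y_i)\Big|^{2r}d\nu_k=\int\!\!\int_{[0,1]^s}\Big|\sum_i\epsilon_i\psi(y_i)e(\alpha_1i+\dots+\alpha_si^s)\Big|^{2r}d\alpha\,d\nu_k.\]
The inner integral is at most the number of solutions in $\{1,\dots,k\}^{2r}$ of
\[n_1^j+\dots+n_r^j=n_{r+1}^j+\dots+n_{2r}^j\qquad(1\leq j\leq s).\]
For a fixed integer $r>s(s+1)/2$ this number is $O(k^{2r-s(s+1)/2})$ \cite[Section 5]{BDG}. (The classical case of large $r$ would suffice.) Markov's inequality completes the proof.
\end{proof}

If $F$ is not $Z_d$-measurable, then either Lemma \ref{noise} applies or Lemma \ref{coarse} applies with some $s\geq d+1$. In both cases Theorem \ref{main1} follows. So from now on we regard $F$ as a Borel function $Z_d\to\{\pm1\}$, and write $z_i$ for the image of $y_i$ in $Z_d$.

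The dual of $U=U_d$ is countable and torsion-free, so it embeds in $\R$. Dualizing gives a continuous homomorphism $t\mapsto u_t$ from $\R$ to $U$ with dense image. Put $F_z(t)=F(u_tz)$. By Lemma \ref{joining}(3), for every real polynomial $f$ of degree at most $d$,
\begin{equation}\label{flow}
(u_{f(i)}z_i)_{i=1}^k\text{ has the same law as }(z_i)_{i=1}^k.
\end{equation}
We would like to move the points $z_i$ across jumps of $F$ along this flow. Since $F$ is only measurable, we must first deal with its boundary. Let $B$ be the Borel set of $z$ such that $F_z$ is not almost everywhere constant on any neighborhood of $0$.

\begin{lemma}\label{boundary}
We have $|\Sigma_k|\geq2^{\nu(B)k}$.
\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_k\subseteq Z_d$ are Borel sets, that $A_j=B$, and that $z_i\in A_i$ for all $i$ with positive probability. We claim that this probability stays positive when $A_j$ is replaced by $\{F=\epsilon_j\}$, for either sign $\epsilon_j$. Put
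\[\Theta_{\by}(a)=\int_0^1\prod_{i\neq j}1_{A_i}(u_{a+t(i-j)}z_i)\,dt.\]
For each $\by$ this is continuous in $a$, because each $i-j$ is nonzero and translation is continuous in $L^1_{\mathrm{loc}}(\R)$. By \eqref{flow}, $\int1_B(z_j)\Theta_{\by}(0)\,d\nu_k>0$. Whenever $z_j\in B$ and $\Theta_{\by}(0)>0$, continuity and the definition of $B$ give
\[\int_{-1}^11_{F(u_az_j)=\epsilon_j}\,\Theta_{\by}(a)\,da>0.\]
Integrating over $\by$ and using \eqref{flow} again proves the claim.

There is a set $J$ of at least $\nu(B)k$ indices such that $z_i\in B$ for all $i\in J$ with positive probability. Start with $A_i=B$ for $i\in J$ and $A_i=Z_d$ otherwise, and apply the claim to each $j\in J$ in turn. It follows that every choice of signs on $J$ extends to an element of $\Sigma_k$.
\end{proof}

We may therefore assume that $\nu(B)=0$. Define the time of the first change of sign by
\[b(z)=\sup\{t\geq0:F_z=F(z)\text{ almost everywhere on }(0,t)\}.\]
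By Fubini's theorem and invariance under the flow, $0$ is a Lebesgue point of $F_z$ for almost every $z$. Hence $b>0$ almost everywhere. The flow is ergodic on $U$, and by \eqref{meanzero} the function $u\mapsto F(uz)$ has mean zero for almost every $z$. So the ergodic theorem shows that $b<\infty$ almost everywhere.

Give the real polynomials of degree at most $d$ the supremum norm on $[0,1]$. For $0<\delta<1$, let $O$ be the open set of such polynomials $h$ with $0<h<\delta$ on $[0,1]$. Let $\Sigma(\by)$ be the set of patterns
\[\big(F_{z_i}(h(i/k))\big)_{i=1}^k\]
that are attained on a set of $h\in O$ of positive Lebesgue measure. By \eqref{flow} and Fubini's theorem, $\Sigma(\by)\subseteq\Sigma_k$ for almost every $\by$.

Put $\Lambda(h)=\sum_{j=0}^dh(j/d)$. By continuity of Lagrange interpolation, there are $0<\theta<1/(2d)$ and $C_0$, depending only on $d$, with the following property. Whenever $|x_j-j/d|\leq\theta$ for $0\leq j\leq d$, there are weights $w_j>0$ such that, for all $h$,
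\begin{equation}\label{lagrange}
\|h\|\leq C_0\max_j|h(x_j)|,\qquad\Lambda(h)=\sum_jw_jh(x_j).
\end{equation}
Let $\cJ_j=\{1\leq i\leq k:|i/k-j/d|\leq\theta\}$, so that $|\cJ_j|\geq\theta k/2$ for large $k$. Call $v\in O$ a \emph{corner} of $\by$ if there are indices $i_j\in\cJ_j$ with $v(i_j/k)=b(z_{i_j})$ for $0\leq j\leq d$.

The next argument is in the spirit of the description of functions on the regions of a hyperplane arrangement by products of Heaviside functions \cite{VG}.

\begin{lemma}\label{corners}
The number of corners of $\by$ is at most $|\Sigma(\by)|$.
\end{lemma}

\begin{proof}
For each corner $v$, choose indices $i_0,\dots,i_d$ as in the definition. Let $G_v$ be the indicator of the set of $h\in O$ with $F_{z_{i_j}}(h(i_j/k))\neq F(z_{i_j})$ for all $j$. Each $G_v$ is a function of the pattern attached to $h$. So the $G_v$ lie in a subspace of $L^\infty(O)$ of dimension $|\Sigma(\by)|$, and it suffices to show that they are linearly independent.

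The values $h(i_j/k)$ are linear coordinates on the space of polynomials. By the definition of $b$, the function $G_v$ vanishes almost everywhere outside the closed cone
\[K_v=\{h:h(i_j/k)\geq v(i_j/k)\text{ for all }j\},\]
and it equals $1$ on a set of positive measure in every neighborhood of $v$. By \eqref{lagrange}, $\Lambda>\Lambda(v)$ on $K_v\setminus\{v\}$.

Given a nontrivial linear relation, choose a corner $v$ with $\Lambda(v)$ minimal among those with nonzero coefficient. For any other such corner $v'$ we have $v\notin K_{v'}$. So on a small neighborhood of $v$ every term of the relation except the one involving $G_v$ vanishes almost everywhere. This is a contradiction.
\end{proof}

Different choices of indices may give the same corner. We will produce many distinct corners by finding one near most of the points of a fine net.

\begin{lemma}\label{many}
Let $\alpha>0$. For each sufficiently small $\delta$ there is a $c>0$ such that, for all large $k$, the set of $\by$ with fewer than $ck^{d+1}$ corners has $\nu_k$-measure at most $\alpha$.
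\end{lemma}

\begin{proof}
Let $\kappa_z$ be the law of $b(uz)$ for Haar-random $u\in U$. Call $z$ \emph{good} if $\kappa_z((0,\infty))=1$ and $\kappa_z([\delta,1/\delta])\geq\delta$. For all sufficiently small $\delta$, the points that are not good have measure at most $\alpha/(8(d+1))$.

If $b(z')>t\geq0$ and $b(u_tz')>0$, then $b(u_tz')=b(z')-t$. So for good $z$ we have $\kappa_z(V+t)\leq\kappa_z(V)$ for every interval $V\subseteq(0,\infty)$ and every $t\geq0$. If $V\subseteq(0,\delta)$ is a closed interval of length $\ell>0$, then $[\delta,1/\delta]$ is covered by at most $2/(\delta\ell)$ such translates. Therefore
\begin{equation}\label{density}
\kappa_z(V)\geq\delta^2\ell/2.
\end{equation}

Choose $K$ so large that $4/(\theta\delta^2K)\leq\alpha/(4(d+1))$, and let $k$ be large. Fix a polynomial $h$ with $\delta/3\leq h\leq2\delta/3$ on $[0,1]$, and fix $j$. We claim that, except with probability at most $\alpha/(2(d+1))$,
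\begin{equation}\label{hit}
|b(z_i)-h(i/k)|\leq K/k\quad\text{for some }i\in\cJ_j.
\end{equation}
By Lemma \ref{joining}(3), we may replace $z_i$ in \eqref{hit} by $uw^iz_i$, where $u,w$ are independent Haar-random elements of $U$, independent of $\by$. Except with probability at most $\alpha/(4(d+1))$, at least half of the $z_i$ with $i\in\cJ_j$ are good. Condition on such a $\by$. Since $U$ is connected, it is divisible, so the elements $uw^i$ are uniform and pairwise independent. The events $|b(uw^iz_i)-h(i/k)|\leq K/k$ for $i\in\cJ_j$ are thus pairwise independent. By \eqref{density}, their probabilities sum to at least $\theta\delta^2K/4$. By Chebyshev's inequality, the probability that none occurs is at most $4/(\theta\delta^2K)$. This proves the claim.

With probability at least $1-\alpha/2$, then, \eqref{hit} holds for every $j$. In that case choose such an index $i_j$ for each $j$, and let $v$ be the polynomial with $v(i_j/k)=b(z_{i_j})$. By \eqref{lagrange}, $\|v-h\|\leq C_0K/k$. For large $k$ this puts $v$ in $O$, so $v$ is a corner.

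The permitted polynomials $h$ form a ball of radius $\delta/6$ in a space of dimension $d+1$. So for some $c>0$ independent of $k$, we can choose at least $2ck^{d+1}$ of them at mutual distances greater than $2C_0K/k$. By Markov's inequality, with probability at least $1-\alpha$ there is a corner within $C_0K/k$ of at least half of them. These corners are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have reduced to the case where $F$ is $Z_d$-measurable and $\nu(B)=0$. By \eqref{meanzero}, Lemma \ref{coarse} applies with $s=d$ and provides $\gamma$ and $\Omega_k$. Take $\delta$ so small that $\nu(b<\delta)\leq\gamma^2/16$ and Lemma \ref{many} applies with $\alpha=\gamma/4$.

If $b(z_i)\geq\delta$, every pattern in $\Sigma(\by)$ has $i$th entry $F(y_i)$. Outside a set of measure at most $\gamma/4$, at most $\gamma k/4$ indices have $b(z_i)<\delta$. By Lemmas \ref{corners} and \ref{many}, there is therefore a set $\Omega_k'\subseteq\Omega_k$ of measure at least $\gamma/2$ on which the following holds: $\Sigma(\by)$ is a subset of $\Sigma_k$ with at least $ck^{d+1}$ elements, each differing from $F(\by)$ in at most $\gamma k/4$ places. Lemma \ref{coarse} now gives
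\begin{align*}
\frac\gamma2\,ck^{d+1}\leq\int_{\Omega_k'}|\Sigma(\by)|\,d\nu_k&=\sum_{\epsilon\in\Sigma_k}\nu_k\{\by\in\Omega_k':\epsilon\in\Sigma(\by)\}\\
&\ll|\Sigma_k|\,k^{-d(d+1)/2}.
\end{align*}
So $|\Sigma_k|\gg k^{(d+1)(d+2)/2}$. By Lemma \ref{joining}(1), at least $|\Sigma_k|/2$ patterns of length $k$ appear in the model.
\end{proof}

Two gaps are pointed out at the end of \cite{Sawin}. The one concerning the number of patterns is closed by Theorem \ref{main1}. The one concerning the shortest omitted pattern is narrowed by Theorem \ref{main2} but remains open, as the lower bound discussed in \cite[Section 4]{Sawin} is linear in $d$. By Remark \ref{limit}, lowering the exponent $2$ in Theorem \ref{main2} would require a different construction.

\begin{thebibliography}{99}

\bibitem{Am} F. Amoroso, \emph{Polynomials with prescribed vanishing at roots of unity}, Boll. Un. Mat. Ital. B (7) \textbf{9} (1995), 1021--1042.

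\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{BV} E. Bombieri and J. D. Vaaler, \emph{Polynomials with low height and prescribed vanishing}, in Analytic Number Theory and Diophantine Problems, Birkh\"auser, 1987, 53--73.

\bibitem{BM} P. Borwein and M. J. Mossinghoff, \emph{Polynomials with height 1 and prescribed vanishing at 1}, Experiment. Math. \textbf{9} (2000), 425--433.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. \textbf{184} (2016), 633--682.

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. \textbf{187} (2018), 869--931.

\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra, \emph{The polynomial multidimensional Szemer\'edi theorem along shifted primes}, Israel J. Math. \textbf{194} (2013), 331--348.

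\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{HKbook} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem{MRT} K. Matom\"aki, M. Radziwi{\l}{\l} and T. Tao, \emph{Sign patterns of the Liouville and M\"obius functions}, Forum Math. Sigma \textbf{4} (2016), e14.

\bibitem{MRTTZ} K. Matom\"aki, M. Radziwi{\l}{\l}, T. Tao, J. Ter\"av\"ainen and T. Ziegler, \emph{Higher uniformity of bounded multiplicative functions in short intervals on average}, Ann. of Math. \textbf{197} (2023), 739--857.

\bibitem{McN} R. McNamara, \emph{Sarnak's conjecture for sequences of almost quadratic word growth}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 3060--3115.

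\bibitem{Sawin} W. Sawin, \emph{Dynamical models for Liouville and obstructions to further progress on sign patterns}, arXiv:1809.03280.

\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\bibitem{Z} T. Ziegler, \emph{A non-conventional ergodic theorem for a nilsystem}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1357--1370.

\end{thebibliography}

\end{document}
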